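\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{que}[dfn]{Question}
\newtheorem{rmk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Equality in Teissier's inequality]{Hypersurface singularities attaining Teissier's bound for the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
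We show that an isolated hypersurface singularity attains Teissier's bound if and only if it is semiquasihomogeneous along a flag, with non-increasing weights.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The minimal exponent $\alpha(f)$ of a holomorphic germ $f\colon(\CC^n,0)\to(\CC,0)$ with an isolated critical point is the smallest number in its spectrum.
It is also called the Arnold exponent, it governs the decay of integrals over vanishing cycles, and $\min\{\alpha(f),1\}$ is the log canonical threshold of $f$.
Although it is an invariant of Hodge theory, it can be bounded in elementary terms.
Let $\theta(f)$ be the {\L}ojasiewicz exponent of $f$, that is, the least $\theta$ such that $|\nabla f(x)|\ge c|x|^\theta$ near $0$ for some $c>0$.
Let $\theta_k(f)$ be the {\L}ojasiewicz exponent of the restriction of $f$ to a general linear subspace of dimension $k$.
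Teissier~\cite{Tei80} conjectured that
\begin{equation}\label{eq:T}
\alpha(f)\ge\frac1{1+\theta_1(f)}+\dots+\frac1{1+\theta_n(f)}.
\end{equation}
Loeser~\cite{Loe84} proved this with each $\theta_k(f)$ rounded up to an integer, and Elduque--Musta\c t\u a~\cite{EM21} treated log canonical thresholds.
The conjecture was settled by the following result, applied along a general flag.

\begin{thm}[{Dirks--Musta\c t\u a~\cite{DM23}}]\label{thm:DM}
If $f$ has an isolated critical point and $H$ is a smooth hypersurface through $0$, then $\alpha(f)\ge\alpha(f|_H)+\frac1{1+\theta(f)}$.
\end{thm}

The bound \eqref{eq:T} is attained by the Brieskorn--Pham polynomials $x_1^{a_1}+\dots+x_n^{a_n}$.
What remains is the extremal problem.

\begin{que}\label{que}
For which germs $f$ is \eqref{eq:T} an equality?
\end{que}

The parallel problem for log canonical thresholds of ideals has received much attention.
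De Fernex--Ein--Musta\c t\u a~\cite{dFEM04} solved it for their bound in terms of the multiplicity.
For the finer bound of Demailly--Pham~\cite{DP14}, Baily~\cite{Bai26} solved it for homogeneous ideals and, extending a suggestion of Bivi\`a-Ausina, conjectured the general answer.
We know of no earlier answer to Question~\ref{que}.
Our main result gives a complete one, in every dimension and with no homogeneity assumed.

\begin{thm}\label{thm:main}
For a germ $f\colon(\CC^n,0)\to(\CC,0)$ with an isolated critical point the following are equivalent.
\begin{enumerate}[(a)]
\item\label{main:a} Equality holds in \eqref{eq:T}.
\item\label{main:b} There are coordinates $x_1,\dots,x_n$ and rational weights $\frac12\ge w_1\ge\dots\ge w_n>0$ such that, for each $k=1,\dots,n$, the germ $f(x_1,\dots,x_k,0,\dots,0)$ is semiquasihomogeneous with weights $w_1,\dots,w_k$.
\end{enumerate}
In this case $w_k=\frac1{1+\theta_k(f)}$ for all $k$.
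\end{thm}

Thus a single numerical equality forces $f$ to be a $\mu$-constant deformation of a weighted homogeneous polynomial.
If all $\theta_k(f)$ are integers, this polynomial can be taken to be of Brieskorn--Pham type, but there are other extremal germs.
One is $x_1^3+x_1x_2^3+x_2x_3^4$, with weights $\frac13,\frac29,\frac7{36}$.
Corollary~\ref{cor:weights} determines all the weights that occur.
Weighted homogeneity alone is not enough.
The germ $x_1^2x_2+x_2^4$ has multiplicity $3$ and Milnor number $5$, so the weights in \eqref{main:b} would have to be $\frac13$ and $\frac27$, whereas its minimal exponent is $\frac58$.

Theorem~\ref{thm:main} rests on a strict form of semicontinuity.
The minimal exponent can only go up under deformation (see \cite{Ste85}), and it is constant if the Milnor number $\mu$ is constant (see \cite{Var82}).
The converse of the second statement is false, since all the singularities $T_{p,q,r}$ have minimal exponent $1$.
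We prove that it is true for deformations of a semiquasihomogeneous germ.

\begin{thm}\label{thm:strict}
Let $f_t\colon(\CC^r,0)\to(\CC,0)$, $t\in(\CC,0)$, be a holomorphic family of germs with a critical point at $0$, and let $f_0$ be semiquasihomogeneous.
Then $\alpha(f_t)$ is constant if and only if $\mu(f_t)$ is constant.
\end{thm}

The closest earlier result known to us is the characterization of cones among projective hypersurfaces by their log canonical threshold, due to de Fernex--Ein--Musta\c t\u a~\cite{dFEM03} (see Remark~\ref{rmk:cone}).
In physics, where $3(r-2\alpha)$ is a central charge, strict monotonicity of this kind is predicted by the $c$-theorem (see \cite{VW89}).

The argument runs as follows.
After recalling the properties of $\alpha$ in \S\ref{sec:exp}, we attach in \S\ref{sec:unf} a weighted homogeneous principal part to a one-parameter unfolding of a semiquasihomogeneous germ.
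As long as this principal part is trivial, the weight of the parameter can be lowered by a change of coordinates (see Lemma~\ref{lem:alt}).

In \S\ref{sec:neg}, we suppose that the minimal exponent does not go up along the principal part.
From this we obtain a cohomology class on the complement of a weighted projective hypersurface.
Its Hodge level is so high that it comes from a vector field of negative degree, and the flow of this field trivializes the principal part (see Proposition~\ref{prp:key}).
Theorem~\ref{thm:strict} follows.

In \S\ref{sec:hyp}, we compare $f$ with a hyperplane section.
Loeser's method adds to $f$ a power $t^a$ of a coordinate, which requires $a$ to be an integer.
We add instead a chain polynomial in $t$ and auxiliary variables, in which $t$ can have any rational weight $\frac1a\le\frac12$.
This gives a short proof of \eqref{eq:T} without Hodge ideals, and it turns the case of equality into an instance of Theorem~\ref{thm:strict} (see Propositions~\ref{prp:ineq} and \ref{prp:step}).

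\section{Minimal exponents}\label{sec:exp}

Let $f\colon(\CC^r,0)\to(\CC,0)$ have an isolated critical point.
The reduced cohomology $H_f$ of its Milnor fiber in degree $r-1$ carries a mixed Hodge structure (see \cite{Ste77a}), whose Hodge filtration we denote by $F^\bullet$.
A rational number $\gamma$ is a spectral number of $f$ if $e^{-2\pi i\gamma}$ is an eigenvalue of the semisimple part of the monodromy on $\Gr_F^{\lfloor r-\gamma\rfloor}H_f$.
The smallest one is $\alpha(f)$.
In particular, for any integer $\beta$,
\begin{equation}\label{eq:level}
\alpha(f)\le\beta\quad\Longrightarrow\quad F^{r-\beta}H_f\ne0.
\end{equation}
If $q$ is an isolated critical point of a function $g$, we write $\alpha(g,q)$ and $H_{g,q}$ for the invariants of the germ of $g-g(q)$ at $q$.

\begin{dfn}\label{dfn:sqh}
Give the coordinates $x_1,\dots,x_r$ rational weights $w_1,\dots,w_r\in(0,\frac12]$.
A germ $f$ is semiquasihomogeneous with weights $w$ if it is the sum of a weighted homogeneous polynomial $P$ of degree $1$ with an isolated critical point and of terms of degree greater than $1$.
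We call $P$ its principal part.
\end{dfn}

For such weights and $\rho>0$ we abbreviate
\[
|w|:=w_1+\dots+w_r,\quad\rho^wx:=(\rho^{w_1}x_1,\dots,\rho^{w_r}x_r),\quad\|x\|:=\max_i|x_i|^{1/w_i}.
\]
The following classical results will be used freely.

\begin{thm}\label{thm:facts}\
\begin{enumerate}[(a)]
\item\label{f:ts} For germs $f$ and $g$ in disjoint sets of variables, $\alpha(f+g)=\alpha(f)+\alpha(g)$ and $\mu(f+g)=\mu(f)\mu(g)$ (see \cite{SS85}).
\item\label{f:sqh} If $f$ is semiquasihomogeneous with weights $w$, then $\alpha(f)=|w|$ and $\mu(f)=\prod_i(\frac1{w_i}-1)$ (see \cite{MO70,Ste77b,Var82}).
\item\label{f:const} The minimal exponent is locally constant in a $\mu$-constant family (see \cite{Var82}).
\item\label{f:semi} Let $f_t$ be a holomorphic family of functions such that $0$ is an isolated critical point of $f_0$.
Then $\alpha(f_t,q)\ge\alpha(f_0,0)$ for every critical point $q$ of $f_t$ with $(q,t)$ close to $(0,0)$ (see \cite{Ste85}).
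\item\label{f:split} If, in \eqref{f:semi}, the critical points of $f_t$ near $0$ lie on a single fiber for each small $t$, then there is only one of them (see \cite{Le73}).
\end{enumerate}
\end{thm}

The exponent $\theta(f)$ is a rational number, and $\theta(f)\ge1$.
For $L$ in a dense Zariski open subset of the Grassmannian of $k$-planes, $f|_L$ has an isolated critical point and $\theta(f|_L)$ takes a constant value, which is $\theta_k(f)$.
For a general hyperplane $H$, the Jacobian ideal of $f|_H$ has the same integral closure as the restriction of the Jacobian ideal of $f$, and so
\begin{equation}\label{eq:mono}
1\le\theta_1(f)\le\dots\le\theta_r(f).
\end{equation}
These facts are due to Teissier (see \cite{Tei73,Tei77}).

\begin{lem}\label{lem:loj}
If $f$ is semiquasihomogeneous with weights $w_1\ge\dots\ge w_r$, then $1+\theta(f)\le\frac1{w_r}$.
\end{lem}

\begin{proof}
As $\rho\to0$, the functions $\rho^{-1}f(\rho^wx)$ converge locally uniformly to $P$, which has no critical point on the compact set $\{\|x\|=1\}$.
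Hence there is $c>0$ such that, for each small $x$, some partial derivative satisfies $|\p_if(x)|\ge c\|x\|^{1-w_i}$.
It remains to note that $\|x\|^{1-w_i}\ge\|x\|^{1-w_r}$ and $\|x\|\ge\max_j|x_j|^{1/w_r}$.
\end{proof}

\section{Principal parts of unfoldings}\label{sec:unf}

Fix weights $w$ and a polynomial $P$ as in Definition~\ref{dfn:sqh}, and put $\mu_0:=\mu(P)$.
By an unfolding we mean a germ $f\in\CC\{x,t\}$ such that $f_0$ is semiquasihomogeneous with principal part $P$.
Here $f_t:=f(\cdot,t)$.
We write $\ideal{\p_xf}$ for the ideal generated by the partial derivatives with respect to $x_1,\dots,x_r$.

These derivatives and $t$ form a regular sequence, so $\CC\{x,t\}/\ideal{\p_xf}$ is a free $\CC\{t\}$-module of rank $\mu_0$.
The critical points of $f_t$ near $0$, repeated according to their Milnor numbers, and the critical values are therefore given by convergent Puiseux series
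\begin{equation}\label{eq:pv}
p_j(t),\quad v_j(t):=f(p_j(t),t),\quad j=1,\dots,\mu_0,
\end{equation}
which vanish at $t=0$.
We evaluate them at small real $t>0$.

Writing $f=\sum c_{\nu,l}x^\nu t^l$, we set
\[
b(f):=\inf\Bigl\{\frac l{1-w\cdot\nu}\Bigm| c_{\nu,l}\ne0,\ w\cdot\nu<1\Bigr\}.
\]
Only finitely many $\nu$ satisfy $w\cdot\nu<1$, and for these $c_{\nu,0}=0$.
So either $b(f)=\infty$, or $b(f)$ belongs to a set of positive rational numbers which depends only on $w$ and meets every bounded interval in a finite set.
If $t$ is given the weight $\frac1b$, then all terms of $f$ have degree at least $1$ exactly when $b\le b(f)$.

\begin{dfn}\label{dfn:pp}
Let $f$ be an unfolding with $b(f)<\infty$, and give $t$ the weight $1/b(f)$.
The principal part of $f$ is the sum $F(x,t)$ of its terms of degree $1$.
A change of coordinates is admissible if it has the form $(x,t)\mapsto(x+t\psi(x,t),t)$.
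We call $F$ trivial if a weighted homogeneous admissible change transforms it into $P(x)$.
\end{dfn}

Admissible changes form a group and do not alter $f_0$.
If $\varphi$ is a weighted homogeneous admissible change with $F\circ\varphi=P$, then all terms of $f\circ\varphi-P$ have degree greater than $1$.
This means that $b(f\circ\varphi)>b(f)$.
When the numbers $b(f\circ\varphi)$ are bounded they have a maximum, and we obtain the following alternative.

\begin{lem}\label{lem:alt}
For any unfolding $f$, either the supremum of $b(f\circ\varphi)$ over all admissible $\varphi$ is infinite, or some $f\circ\varphi$ has a non-trivial principal part.\qed
\end{lem}

A principal part $F$ satisfies $F(x,0)=P(x)$.
As above, it follows that
\begin{equation}\label{eq:M}
M:=\CC[x,t]/\ideal{\p_xF}
\end{equation}
is a graded free $\CC[t]$-module of rank $\mu_0$.
So the polynomial $g:=F(\cdot,1)$ has finitely many critical points.
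They are related to those of $f_t$ as follows.

\begin{lem}\label{lem:crit}
Let $f$ be an unfolding and let $b\le b(f)$ be a positive rational number.
\begin{enumerate}[(a)]
\item\label{crit:a} We have $\|p_j(t)\|=O(t^b)$ and $v_j(t)=O(t^b)$ for all $j$.
\item\label{crit:b} If $b=b(f)$, then the critical points of $g$ are the limits $q_j:=\lim_{t\to0}t^{-bw}p_j(t)$.
Moreover, $g(q_j)=\lim_{t\to0}t^{-b}v_j(t)$, and $\alpha(g,q_j)\le\alpha(f_t,p_j(t))$ for small $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\rho\to0$, the functions $\rho^{-1}f(\rho^wx,\rho^{1/b}t)$ converge locally uniformly to a polynomial whose restriction to $t=0$ is $P$.
Suppose that $t^b/\|p_j(t)\|\to0$ along a sequence $t\to0$.
Take $\rho=\|p_j(t)\|$ and pass to a convergent subsequence of the points $\rho^{-w}p_j(t)$.
The limit is a critical point of $P$ on $\{\|x\|=1\}$, which is impossible.
This proves the first estimate in \eqref{crit:a}.
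The second follows from it, as all terms of $f$ have degree at least $1$.

Now let $b=b(f)$.
On any bounded subset of $\CC^r$, the functions $h_t(x):=t^{-b}f(t^{bw}x,t)$ form a family which is holomorphic in a root of $t$, with $h_0=g$.
Their critical points are the Puiseux series $t^{-bw}p_j(t)$.
These are bounded by \eqref{crit:a}, so they converge, and their limits are critical points of $g$.
Conversely, each critical point of $g$ is isolated and hence is a limit of critical points of $h_t$.
The formula for $g(q_j)$ is clear, and the inequality is Theorem~\ref{thm:facts}.\eqref{f:semi} for the family $h_t$ at $q_j$.
\end{proof}

\begin{lem}\label{lem:triv}
Let $F$ be the principal part of an unfolding and let $g=F(\cdot,1)$.
If $g$ belongs to the ideal $\ideal{\p_xg}$ of $\CC[x]$, then $F$ is trivial.
\end{lem}

\begin{proof}
In a homogeneous $\CC[t]$-basis of the module $M$ in \eqref{eq:M}, each coordinate of the class of $F$ is a constant multiple of a power of $t$.
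By hypothesis these coordinates vanish at $t=1$, so $F$ is zero in $M$.
By the Euler relation $t\p_tF$ is zero in $M$, and then so is $\p_tF$.
Hence $F$ is annihilated by a vector field
\[
\xi=\p_t+\sum_{i=1}^ra_i(x,t)\p_i,
\]
which we may take to be weighted homogeneous.
Its degree is that of $\p_t$ and thus negative.
So $\xi$ is locally nilpotent and has a polynomial flow.
Let $\varphi(x,t)$ be the image of $(x,0)$ under the flow at time $t$.
Then $\varphi$ is admissible and weighted homogeneous, and $F(\varphi(x,t))=F(x,0)=P(x)$.
\end{proof}

\section{Vector fields of negative degree}\label{sec:neg}

Let $g\in\CC[x_1,\dots,x_r]$ be the sum of $P$ and of terms of degree less than $1$.
We assume that $g$ has a critical point $q$ with
\begin{equation}\label{eq:hyp}
g(q)=0,\quad\alpha(g,q)\le\beta:=|w|,
\end{equation}
and our aim is to show that
\begin{equation}\label{eq:goal}
g\in\ideal{\p_xg}.
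\end{equation}
The passage between vanishing cohomology, the cohomology of a hypersurface complement and rational forms that we use goes back to Dimca's work on defects (see \cite{Dim90}).

Let $N$ be a common denominator of the weights.
Adding to $g$ the $N$th power of a new variable $z$ of weight $\frac1N$ increases both sides of the inequality in \eqref{eq:hyp} by $\frac1N$.
If \eqref{eq:goal} holds for $g+z^N$, then it holds for $g$, as one sees by setting $z=0$.
So we may assume that $\beta$ is an integer and that $r\ge3$.

Put $W_i:=Nw_i$.
Until the end of the proof of Lemma~\ref{lem:field}, we give $x_i$ the weight $W_i$ and a new variable $y$ the weight $1$.
The homogenization
\[
G(x,y):=y^Ng(x_1/y^{W_1},\dots,x_r/y^{W_r})
\]
is a polynomial of degree $N$ with $G(x,0)=P(x)$.
In the weighted projective space $\PP:=\PP(W_1,\dots,W_r,1)$ we consider
\[
X_s:=\{G=sy^N\},\quad Z:=\{y=P=0\},\quad U:=\PP\setminus X_0.
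\]
The chart $\{y\ne0\}$ is $\CC^r$, and $X_s\setminus Z=g^{-1}(s)$.
Since $\p_xG$ does not vanish along $Z$, the family $X_s$ is, near each point of $Z$, the quotient of a smooth family by a finite group.
Its vanishing cycles at $s=0$ are therefore supported at the singular points $q'$ of $g^{-1}(0)$.
We obtain an exact sequence of mixed Hodge structures (see \cite{Ste77a,Sai90})
\begin{equation}\label{eq:van}
H^{r-1}(X_{\lim})\longrightarrow\bigoplus_{q'}H_{g,q'}\longrightarrow H^r(X_0)\longrightarrow H^r(X_{\lim}).
\end{equation}
Here $H^\bullet(X_{\lim})$ is the cohomology of a nearby fiber with its limit mixed Hodge structure.

For small $s\ne0$ the polynomial $G-sy^N$ has an isolated critical point.
By Steenbrink~\cite{Ste77b}, the piece $\Gr_F^{r-j}$ of the cokernel of $H^{r-1}(\PP)\to H^{r-1}(X_s)$ is isomorphic to the part of its Jacobian algebra of degree
\[
jN-(W_1+\dots+W_r+1)=(j-\beta)N-1.
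\]
This degree is negative for $j\le\beta$.
Passing to the limit preserves the dimensions of the Hodge filtration, and hence
\begin{equation}\label{eq:prim}
F^{r-\beta}\bigl(H^{r-1}(X_{\lim})/H^{r-1}(\PP)\bigr)=0.
\end{equation}

\begin{lem}\label{lem:class}
Under hypothesis \eqref{eq:hyp}, we have $F^{r-\beta}H^{r-1}(U)\ne0$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of the last map in \eqref{eq:van}.
The first map vanishes on the image of $H^{r-1}(\PP)$, because these classes come from $H^{r-1}(X_0)$.
By \eqref{eq:prim} and the strictness of morphisms of mixed Hodge structures, its image meets $F^{r-\beta}$ only in zero.
On the other hand, $F^{r-\beta}H_{g,q}\ne0$ by \eqref{eq:level} and \eqref{eq:hyp}.
It follows that $F^{r-\beta}K\ne0$.

Next we check that $H^r(X_0)$ is pure of weight $r$.
Its weights are at most $r$ since $X_0$ is projective.
The variety $X_0\setminus Z$ is affine of dimension $r-1$, so $H^r_Z(X_0)\to H^r(X_0)$ is surjective.
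Near $Z$ the variety $X_0$ is a rational homology manifold, and so $H^r_Z(X_0)\cong H^{r-2}(Z)^\vee(1-r)$.
As $Z$ is projective, the weights of this space are at least $r$.

Thus $K$ is a pure Hodge structure of weight $r$ with a non-zero component of type $(k,r-k)$ for some $k\ge r-\beta$.
By Hodge symmetry the type $(r-k,k)$ occurs as well.
Consequently the type $(k,r-k)$ occurs in $K^\vee(-r)$.

The restriction $H^r(\PP)\to H^r(X_s)$ is injective because $r\le2\dim X_s$.
So $K$ meets the image of $H^r(\PP)$ only in zero, and the exact sequence
\[
H^r(\PP)\longrightarrow H^r(X_0)\longrightarrow H_c^{r+1}(U)
\]
embeds $K$ in $H^{r+1}_c(U)$.
By Poincar\'e duality on the rational homology manifold $U$, the space $K^\vee(-r)$ is a quotient of $H^{r-1}(U)$.
The claim follows by strictness.
\end{proof}

\begin{lem}\label{lem:field}
If $F^{r-\beta}H^{r-1}(U)\ne0$, then $G$ is annihilated by a vector field of the form $\p_y+\sum_ia_i\p_i$ with $a_i\in\CC[x,y]$.
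\end{lem}

\begin{proof}
The substitution $x_i=u_i^{W_i}$ presents $\PP$ as the quotient of $\PP^r$ by a product $\Gamma$ of groups of roots of unity.
Let $\wt X$ be the reduced preimage of $X_0$ and let $\wt U$ be its complement.
Then $H^\bullet(U)=H^\bullet(\wt U)^\Gamma$ as mixed Hodge structures.

By Deligne--Dimca~\cite{DD90}, the Hodge filtration on $H^\bullet(\wt U)$ is contained in the pole order filtration.
That is, every class in $F^kH^j(\wt U)$ comes from the hypercohomology of the complex
\[
\Omega^k_{\PP^r}(\wt X)\longrightarrow\Omega^{k+1}_{\PP^r}(2\wt X)\longrightarrow\cdots,
\]
which starts in degree $k$.
Its terms have no higher cohomology, by Bott's vanishing theorem.
So the class is represented by a closed rational $j$-form with a pole of order at most $j-k+1$ along $\wt X$.
We apply this with $j=r-1$ and $k=r-\beta$ to a non-zero $\Gamma$-invariant class, and we average the resulting form over $\Gamma$.

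A check on monomials shows that the $\Gamma$-invariant polynomial forms in $(u,y)$ are the pullbacks of the polynomial forms in $(x,y)$.
We thus find a polynomial $(r-1)$-form $\omega\ne0$ on $\CC^{r+1}$, weighted homogeneous of degree $\beta N$, such that
\[
\iota_E\omega=0,\quad d(\omega/G^\beta)=0,
\]
where $E$ is the Euler field.
The first equation gives $\iota_Ed\omega=\beta N\omega$, so $d\omega\ne0$.
The second gives $G\,d\omega=\beta\,dG\wedge\omega$, so $dG\wedge d\omega=0$.
Write
\[
d\omega=\iota_\xi(dx_1\wedge\dots\wedge dx_r\wedge dy),\quad\xi=c\,\p_y+\sum_{i=1}^ra_i\p_i.
\]
Then $\xi\ne0$ and $\xi(G)=0$.
The volume form has degree $\beta N+1$, so $\xi$ has degree $-1$.
Hence $c$ is a constant and $a_i$ has degree $W_i-1<\frac N2$.

Suppose that $c=0$.
Then $(a_1,\dots,a_r)$ is a syzygy of the regular sequence $\p_1G,\dots,\p_rG$, and so each $a_i$ lies in $\ideal{\p_xG}$.
The generators of this ideal have degrees $N-W_j\ge\frac N2$.
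It follows that all $a_i$ vanish, contradicting $\xi\ne0$.
So $c\ne0$, and $\xi/c$ is the required field.
\end{proof}

The two lemmas show that $\p_yG\in\ideal{\p_xG}$.
By the Euler relation $G\in\ideal{\p_xG}$, and setting $y=1$ gives \eqref{eq:goal}.
In view of Lemma~\ref{lem:triv}, we have established the next statement.

\begin{prp}\label{prp:key}
Let $F$ be the principal part of an unfolding and let $g=F(\cdot,1)$.
If $g$ has a critical point $q$ with $g(q)=0$ and $\alpha(g,q)\le|w|$, then $F$ is trivial.\qed
\end{prp}

\begin{rmk}\label{rmk:cone}
Let $X\subset\PP^r$ be a hypersurface of degree $d$ with isolated singularities, one of which has minimal exponent at most $\frac rd$.
Choosing a smooth hyperplane section $\{t=0\}$ and taking all weights equal to $\frac1d$, we see that $X$ is a cone.
The corresponding statement for log canonical thresholds is proved in \cite{dFEM03}.
\end{rmk}

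\begin{proof}[Proof of Theorem~\ref{thm:strict}]
One implication is Theorem~\ref{thm:facts}.\eqref{f:const}.
For the other, view the family as an unfolding $f$ and assume that $\alpha(f_t)=\alpha(f_0)=|w|$ for all small $t$.
In any admissible coordinates, one of the series \eqref{eq:pv}, say the first, satisfies
\[
v_1(t)=0,\quad\alpha(f_t,p_1(t))=|w|.
\]
If $b(f)<\infty$ in these coordinates, then $g(q_1)=0$ and $\alpha(g,q_1)\le|w|$ by Lemma~\ref{lem:crit}.\eqref{crit:b}.
The principal part is then trivial by Proposition~\ref{prp:key}.

By Lemma~\ref{lem:alt}, for every $b$ there are admissible coordinates with $b(f)\ge b$.
In these coordinates $p_j(t)-p_1(t)$ has order at least $b\min_iw_i$ in $t$, by Lemma~\ref{lem:crit}.\eqref{crit:a}.
This order is unchanged by admissible changes, since they are bi-Lipschitz.
So it is infinite, and $p_j=p_1$ for all $j$.
This says that $\mu(f_t)=\mu_0$.
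\end{proof}

\section{Hyperplane sections}\label{sec:hyp}

The polynomial in the following lemma takes the place of the fractional power $t^a$.

\begin{lem}\label{lem:chain}
For every rational $a\ge2$ there is a weighted homogeneous polynomial $Q(t,z_1,\dots,z_l)$ of degree $1$, with weights in $(0,\frac12]$ and with $t$ of weight $\frac1a$, such that both $Q$ and $R(z):=Q(0,z)$ have an isolated critical point.
\end{lem}

\begin{proof}
If $a$ is an integer, take $Q=t^a+z_1^2$.
Otherwise set $u_0:=\frac1a$ and, as long as $u_i\ne0$,
\[
k_i:=\lfloor1/u_i\rfloor,\quad u_{i+1}:=1-k_iu_i\in[0,u_i).
\]
The $u_i$ decrease and have a common denominator, so $u_{l+1}=0$ for some $l\ge1$.
All $k_i$ are at least $2$.
Put $z_0:=t$, give $z_i$ the weight $u_i$, and let
\[
Q:=z_0^{k_0}z_1+z_1^{k_1}z_2+\dots+z_{l-1}^{k_{l-1}}z_l+z_l^{k_l}.
\]
At a critical point, the equations $z_i\,\p Q/\p z_i=0$ for $i=0,\dots,l$ show in turn that each monomial of $Q$ vanishes.
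In particular $z_l=0$.
The equations $\p Q/\p z_i=0$ for $i=l,\dots,1$ then give $z_{l-1}=\dots=z_0=0$.
The same argument applies to $R$.
\end{proof}

By Theorem~\ref{thm:facts}.\eqref{f:sqh}, these polynomials satisfy
\begin{equation}\label{eq:QR}
\alpha(Q)=\alpha(R)+\tfrac1a,\quad\mu(Q)=(a-1)\mu(R).
\end{equation}

For the rest of this section, let $f\in\CC\{x_1,\dots,x_r,t\}$ vanish at $0$, and suppose that both $f$ and $f_0=f(\cdot,0)$ have an isolated critical point there.
We put $a:=1+\theta(f)\ge2$.
There is $c_0>0$ such that, near $0$,
\begin{equation}\label{eq:polar}
\p_xf(x,t)=0\quad\Longrightarrow\quad|\p_tf(x,t)|\ge c_0|t|^{a-1}.
\end{equation}
With $Q$ as in Lemma~\ref{lem:chain}, we consider the two families of germs at the origin
\[
\Phi_c:=f(x,t)+Q(ct,z),\quad\Psi_s:=f(x,st)+Q(t,z).
\]
For $s\ne0$, rescaling $t$ identifies $\Psi_s$ with $\Phi_{1/s}$.

\begin{lem}\label{lem:mu}
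For all small $s\ne0$, we have $\mu(\Psi_s)=\mu(f)\mu(R)$ and $\alpha(\Psi_s)=\alpha(f)+\alpha(R)$.
\end{lem}

\begin{proof}
The set $\{\p_zQ=0\}$ is weighted homogeneous and meets $\{t=0\}$ only at the origin.
On this set we therefore have $\|z\|=O(|t|^a)$.
As $\p_tQ$ has degree $1-\frac1a$, we also have $|\p_tQ|\le C|t|^{a-1}$ there, for some constant $C$.

Let $(x,t,z)$ be a critical point of $\Phi_c$ with $(x,t)$ in a fixed small neighborhood of $0$.
Then $\p_xf(x,t)=0$ and $(\p_zQ)(ct,z)=0$.
By \eqref{eq:polar},
\[
c_0|t|^{a-1}\le|\p_tf(x,t)|=|c|\,|(\p_tQ)(ct,z)|\le C|c|^a|t|^{a-1}.
\]
For small $c$ this forces $t=0$, and then $x=0$ and $z=0$.
By conservation of the Milnor number, $\mu(\Phi_c)=\mu(\Phi_0)$ for all small $c$.

For each $m$, the condition $\mu(\Phi_c)\le m$ depends on a finite jet of $\Phi_c$ and is Zariski open in $c\in\CC$.
So $\mu(\Phi_c)=\mu(\Phi_0)$ outside a finite subset of $\CC\setminus\{0\}$.
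The complement of this subset is connected, and $\alpha(\Phi_c)=\alpha(\Phi_0)$ on it by Theorem~\ref{thm:facts}.\eqref{f:const}.
Both equalities hold in particular for large $c=\frac1s$.
Since $\Phi_0=f(x,t)+R(z)$, Theorem~\ref{thm:facts}.\eqref{f:ts} concludes the proof.
\end{proof}

The first assertion below is the case of Theorem~\ref{thm:DM} that implies \eqref{eq:T}.

\begin{prp}\label{prp:ineq}
We have $\alpha(f)\ge\alpha(f_0)+\frac1a$.
If equality holds and $f_0$ is semiquasihomogeneous, then $\mu(f)=(a-1)\mu(f_0)$.
\end{prp}

\begin{proof}
The special member of the second family is $\Psi_0=f_0(x)+Q(t,z)$.
For small $s\ne0$, Lemma~\ref{lem:mu}, semicontinuity and \eqref{eq:QR} give
\[
\alpha(f)+\alpha(R)=\alpha(\Psi_s)\ge\alpha(\Psi_0)=\alpha(f_0)+\tfrac1a+\alpha(R).
\]
In the case of equality, $\alpha(\Psi_s)$ is constant.
If $f_0$ is semiquasihomogeneous, then so is $\Psi_0$, and Theorem~\ref{thm:strict} yields
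\[
\mu(f)\mu(R)=\mu(\Psi_s)=\mu(\Psi_0)=\mu(f_0)(a-1)\mu(R).\qedhere
\]
\end{proof}

\begin{prp}\label{prp:step}
Suppose that $f_0$ is semiquasihomogeneous with weights $w$ and that $\alpha(f)=\alpha(f_0)+\frac1a$.
Then, after an admissible change of coordinates, $f$ is semiquasihomogeneous with weights $(w,\frac1a)$.
\end{prp}

\begin{proof}
We view $f$ as an unfolding and use the notation of \S\ref{sec:unf}.
The Milnor number of $f$ is the length of the cokernel of multiplication by $\p_tf$ on the free $\CC\{t\}$-module $\CC\{x,t\}/\ideal{\p_xf}$.
It is thus the order of the determinant of this endomorphism, whose eigenvalues are $\p_tf(p_j(t),t)=v_j'(t)$.
So
\[
\mu(f)=\sum_{j=1}^{\mu_0}\ord v_j'.
\]
Each summand is at most $a-1$ by \eqref{eq:polar}, and the sum is $(a-1)\mu_0$ by Proposition~\ref{prp:ineq}.
Hence
\begin{equation}\label{eq:ord}
\ord v_j=a\quad\text{for all }j.
\end{equation}

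Admissible changes preserve the critical values $v_j$.
By Lemma~\ref{lem:crit}.\eqref{crit:a} and \eqref{eq:ord}, we have $b(f\circ\varphi)\le a$ for all admissible $\varphi$.
By Lemma~\ref{lem:alt}, we may therefore assume that $b:=b(f)\le a$ and that the principal part $F$ is not trivial.
Let $g=F(\cdot,1)$.

Suppose that $b<a$.
By Lemma~\ref{lem:crit}.\eqref{crit:b} and \eqref{eq:ord}, all critical values of $g$ are zero.
By homogeneity the same holds for each $F_t$, and the critical points of $F_t$ tend to $0$ with $t$.
According to Theorem~\ref{thm:facts}.\eqref{f:split}, each $F_t$ has a single critical point.
The germs of the $F_t$ at these points form a $\mu$-constant family, so the critical point $q$ of $g$ satisfies $\alpha(g,q)=\alpha(P)=|w|$.
Proposition~\ref{prp:key} now says that $F$ is trivial, a contradiction.

Hence $b=a$.
By Lemma~\ref{lem:crit}.\eqref{crit:b} and \eqref{eq:ord}, no critical value of $g$ is zero.
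Since $F$ vanishes at its critical points by the Euler relation, it has none with $t=1$, and by homogeneity none with $t\ne0$.
A critical point with $t=0$ is a critical point of $P$, so it is the origin.
Thus $F$ has an isolated critical point.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\theta_k:=\theta_k(f)$, and choose a general flag of linear subspaces $L_1\subset\dots\subset L_n=\CC^n$.
The germ $f|_{L_1}$ has order $1+\theta_1$.
It is therefore semiquasihomogeneous with weight $\alpha(f|_{L_1})=\frac1{1+\theta_1}$.
By Proposition~\ref{prp:ineq},
\begin{equation}\label{eq:steps}
\alpha(f|_{L_k})\ge\alpha(f|_{L_{k-1}})+\frac1{1+\theta_k},\quad k=2,\dots,n,
\end{equation}
and the sum of these inequalities is \eqref{eq:T}.

Assume \eqref{main:a}.
Then all the inequalities \eqref{eq:steps} are equalities.
Put $w_k:=\frac1{1+\theta_k}$, so that $\frac12\ge w_1\ge\dots\ge w_n$ by \eqref{eq:mono}.
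Suppose by induction that we have coordinates $x_1,\dots,x_{k-1}$ on $L_{k-1}$ in which $f|_{L_{k-1}}$ satisfies \eqref{main:b} with weights $w_1,\dots,w_{k-1}$.
Extend them to $L_k$, and complete them by a coordinate $x_k=t$ that defines $L_{k-1}$.
By Proposition~\ref{prp:step}, an admissible change makes $f|_{L_k}$ semiquasihomogeneous with weights $w_1,\dots,w_k$.
This change is the identity on $L_{k-1}$, so $f|_{L_k}$ satisfies \eqref{main:b}.
For $k=n$ this is the claim.

Conversely, assume \eqref{main:b}, and let $P$ be the principal part of $f$.
In the coordinates of \eqref{main:b}, a general $k$-plane $L$ is a smooth germ with general tangent space.
It is thus a graph
\[
x_j=\phi_j(x_1,\dots,x_k),\quad j>k,
\]
where the $\phi_j$ have general linear parts.
All terms of $\phi_j$ have degree at least $w_k\ge w_j$, and the sum $\ell_j$ of those of degree $w_j$ is linear.
So all terms of $f|_L$ have degree at least $1$, and those of degree $1$ add up to
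\[
P(x_1,\dots,x_k,\ell_{k+1},\dots,\ell_n).
\]
By hypothesis this polynomial has an isolated critical point when all $\ell_j$ are zero.
This is a Zariski open condition on the $\ell_j$, so it holds for general $L$.
Hence $f|_L$ is semiquasihomogeneous with weights $w_1,\dots,w_k$, and Lemma~\ref{lem:loj} gives $w_k\le\frac1{1+\theta_k}$.
Together with \eqref{eq:T}, we obtain
\[
\alpha(f)=\sum_{k=1}^nw_k\le\sum_{k=1}^n\frac1{1+\theta_k}\le\alpha(f).
\]
This proves \eqref{main:a} and the formula for the weights.
\end{proof}

Finally, we determine the invariants of the extremal germs.

\begin{cor}\label{cor:weights}
Let $1\le\theta_1\le\dots\le\theta_n$ be rational numbers and put $w_k:=\frac1{1+\theta_k}$.
For $I\subset\{1,\dots,n\}$, let $S_I$ be the additive monoid generated by the $w_i$ with $i\in I$.
There is a germ $f$ attaining \eqref{eq:T} with $\theta_k(f)=\theta_k$ for all $k$ if and only if, for every non-empty $I$, either $1\in S_I$, or $1-w_j\in S_I$ for at least $|I|$ indices $j\notin I$ with $j<\max I$.
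\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, such a germ exists exactly if, for each $k$, a general polynomial of degree $1$ in variables of weights $w_1,\dots,w_k$ has an isolated critical point.
By Kouchnirenko's criterion (see \cite[\S2]{HK12}), this holds for a given $k$ if and only if, for every non-empty $I\subset\{1,\dots,k\}$, either $1\in S_I$, or $1-w_j\in S_I$ for at least $|I|$ indices $j\in\{1,\dots,k\}\setminus I$.
For fixed $I$ this condition is strongest when $k=\max I$.
\end{proof}

\end{document}
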